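# Sharp Approximation Guarantees for the Improving Multi-Armed Bandits Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every option gets better with practice, how long should we search before settling on one? The improving multi-armed bandits problem poses this question for $k$ arms with concave, nondecreasing rewards and a horizon $T$. For long horizons, the optimal randomized competitive ratio was known to lie between $\sqrt k/3$ and $4\sqrt3\sqrt k$. We show that it is $(c_*+o(1))\sqrt k$ for an explicit algebraic number $c_*=0.7543\ldots$, and that this holds precisely when $T/\sqrt k\to\infty$. The algorithm needs no information about the scale of the rewards. Knowing the horizon does matter: without it, the best constant lies between $0.766$ and $0.867$. We also find the exact constant for every concavity envelope exponent $\beta<1$ when the scale is given.

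## 1 Introduction

Consider dividing a training budget among several learning algorithms, or research effort among several technologies. Each option improves with investment, with diminishing returns, and we learn how it improves only by investing. Improving multi-armed bandits [HKR16] model this situation.

Blum and Ravichandran ([BR25], also Chapter 3 of the thesis [Rav26]) proved an $\Omega(\sqrt k)$ lower bound and an $O(\sqrt k\log k)$ upper bound on the randomized competitive ratio. Li [Li26] removed the logarithm, leaving a gap of a factor of about 21. We close this gap asymptotically.

### 1.1 Our Contributions

Let $\mathrm{CR}(k,T)$ be the optimal competitive ratio of randomized algorithms that are given only $k$ and $T$. Let $a=0.45541\ldots$ be the real root of $4a^3+3a^2=1$, and set
$$\rho_*=2a(1+a)=1.3256\ldots,\qquad c_*=1/\rho_*=0.7543\ldots$$

**Theorem 1.1.**

(a) For all $k,T\ge1$, we have $\mathrm{CR}(k,T)\ge c_*\sqrt k-1$. This bound also holds for algorithms that are told the reward function of the best arm.

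(b) If $z=\min\{\sqrt k,\,T/\sqrt k\}$ exceeds an absolute constant, then $\mathrm{CR}(k,T)\le\big(c_*+O(z^{-1/16})\big)\sqrt k$.

(c) Along any sequence with $k\to\infty$, we have $\mathrm{CR}(k,T)/\sqrt k\to c_*$ if and only if $T/\sqrt k\to\infty$.

In particular, $\mathrm{CR}(k,T)=c_*\sqrt k+O(k^{15/32})$ throughout the range $T\ge2k$ considered in [BR25].

Next, we ask whether the same constant is achievable without knowing $T$. Let $c_{\rm any}$ be the infimum of all $c$ with the following property: for some $C$ and every $k\ge C$, an algorithm given only $k$ is $c\sqrt k$-competitive at every horizon $T\ge C\sqrt k$.

**Theorem 1.2.** We have $0.7664\ldots=\dfrac{6}{5+2\sqrt2}\le c_{\rm any}\le\dfrac{\sqrt3}{2}=0.8660\ldots$. In particular, $c_{\rm any}>c_*$.

Finally, Theorem 6.1 gives the exact constant in the $\Theta(k^{\beta/(1+\beta)})$ bound for the instances with stronger concavity studied in [BGRS26] and [Rav26, Chapter 4].

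### 1.2 Related Work

Heidari, Kearns and Roth [HKR16] introduced the problem, and Patil et al. [PNGK23] studied deterministic algorithms, whose ratio is $\Theta(k)$ on long horizons. The table lists the randomized bounds. "Scale" means the final reward of the best arm, and our entries omit factors of $1+o(1)$.

| citation | algorithm is given | lower bound | upper bound |
|---|---|---|---|
| [BR25] | $T$ and scale | $\sqrt k/3$ | $O(\sqrt k)$ |
| [BR25] | neither | $\sqrt k/3$ | $O(\sqrt k\log k)$ |
| [Li26, Thm. 3.4] | $T$ | $\sqrt k/3$ | $4\sqrt3\sqrt k$ |
| [Li26, Thm. 3.10] | neither | $\sqrt k/3$ | $256\sqrt k$ |
| **Theorem 1.1** | $T$, with or without scale | $c_*\sqrt k$ | $c_*\sqrt k$ |
| **Theorem 1.2** | neither | $0.766\sqrt k$ | $0.867\sqrt k$ |

Li also determines the order $\Theta(\sqrt k+k/T)$ for all horizons, adapts to an unknown $\beta$, and treats noise.

We build on several ideas from these works.

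- The hard instances and the practice of testing random arms one at a time come from [BR25] and [BGRS26].
- Comparing increments with independent random weights is the idea behind Li's random-marginal probing, whose analysis bounds the work spent on an arm by its value.
- Our scale estimate is Li's probe-and-commit procedure with a larger sample.
- Randomly shifted geometric schedules are standard in online search [KRT96].

What is new is an accounting that is tight on both sides. It includes the reward earned *while* searching, shows that uniform thresholds lose nothing in the leading term, and identifies the time at which the search should end.

## 2 Formal Preliminaries

An instance consists of $k$ arms. The $t$-th pull of arm $i$ pays $f_i(t)$, where $f_i(0)=0$ and the increments $\delta_i(t)=f_i(t)-f_i(t-1)$ are nonnegative and nonincreasing. The instance is fixed in advance, and the algorithm sees only the rewards it collects.

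Write $F_i(t)=\sum_{j\le t}f_i(j)$. The optimal policy pulls a single arm $\star$ [HKR16], so $\mathrm{OPT}_T=F_\star(T)=\max_iF_i(T)$. An algorithm is $c$-competitive at horizon $T$ if $\mathbb E[\mathrm{ALG}_T]\ge\mathrm{OPT}_T/c$ on every instance. "Time $t$" is the moment after $t$ pulls, and $x_+=\max\{x,0\}$. In Sections 3–5 we write $\sigma=T/\sqrt k$, and all implied constants are absolute.

**Lemma 2.1.** Let $1\le t\le T$. Then $\mathrm{OPT}_t\ge F_\star(t)\ge(t/T)^2\,\mathrm{OPT}_T$. If $\mathrm{OPT}_T=T(T+1)/2$, then
$$F_\star(t)\ge t^2/2,\qquad f_\star(t)\ge t/2,\qquad f_\star(t)\ge(1-\delta_\star(t))\,T/2 .$$

*Proof.* The quantity $2F_\star(t)/(t(t+1))$ is an average of the nonincreasing numbers $f_\star(j)/j$, $j\le t$, with weights $j$. It is therefore nonincreasing in $t$. This gives both bounds on $F_\star(t)$, and then $f_\star(t)\ge F_\star(t)/t\ge t/2$. For the last bound, sum the inequality $f_\star(j)\le f_\star(t)+j\,\delta_\star(t)$ over $1\le j\le T$. ∎

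**Restarting an arm.** Our algorithms sometimes *restart* an arm, meaning that they treat it as unplayed. The $t$-th pull after a restart really pays $f_i(t')$ for some $t'\ge t$, and by then $f_i(t)$ has been observed. The algorithm can therefore act as if it received $f_i(t)$. We credit it with only that amount, which can only understate its reward.

## 3 Lower Bound

Fix a reward function $g$ with prefix sums $G$, and an integer $d\ge0$. As in [BR25], one uniformly random arm has reward $g(t)$, and all others have reward $g(\min\{t,d\})$. The algorithm may know $g$ and $d$.

Earlier analyses (see also [Li26, Lemma 3.6]) pay the algorithm all of $\mathrm{OPT}_T$ if it finds the good arm, and $g(d)$ per pull otherwise. We account for two further effects. A late discovery is worth less than an early one, and each arm that is tested costs
$$\Delta=d\,g(d)-G(d)\ge0$$
in forgone reward.

**Lemma 3.1.** For every deterministic algorithm there are integers $t_1<t_2<\cdots$ with $t_j\ge j(d+1)$ such that, at every horizon $T$ to which it is run,
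$$\mathbb E[\mathrm{ALG}_T]\le T g(d)+\sum_{j:\,t_j\le T}\left(\frac{G(T-t_j+d+1)}{k}-\Delta\right).$$

*Proof.* Consider the *null run*, in which all arms have reward $g(\min\{t,d\})$. An arm is *opened* when it receives its $(d+1)$-st pull. Let $t_j$ be the index of the pull that opens the $j$-th arm, so $t_j\ge j(d+1)$. Every pull pays at most $g(d)$, and the first $d$ pulls of an opened arm fall short of this by $\Delta$ in total. The null run thus earns at most $Tg(d)-\Delta\,|\{j:t_j\le T\}|$.

If the good arm is not opened within $T$ pulls of the null run, the real run is identical to it. With probability $1/k$, the good arm is the $j$-th one opened. In that case the runs agree before pull $t_j$, and pull $t_j-1+r$ of the real run pays at most $g(d+r)$. So the real run earns at most $G(T-t_j+d+1)$ more than the null run. ∎

**Corollary 3.2.** Let $\bar G$ be convex and nondecreasing, with $G(v)\le\bar G(v+\frac12)$ for all integers $0\le v\le T$. For every randomized algorithm, one of the instances above has
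$$\mathbb E[\mathrm{ALG}_T]\le Tg(d)+\frac{G(T)}k+\frac1{d+1}\int_0^T\Big(\frac{\bar G(v)}k-\Delta\Big)_+dv .$$

*Proof.* Fix the random seed, and let $v_j=T-(j-1)(d+1)$. The $j$-th summand in Lemma 3.1 is at most $G(v_j)/k-\Delta$, so the first is at most $G(T)/k$. For $j\ge2$, Jensen's inequality bounds $G(v_j)$ by the average of $\bar G$ over $[v_j,v_{j-1}]$. These intervals have length $d+1$, lie in $[0,T]$, and do not overlap. Summing and averaging over the seed gives the bound for the random instance, and hence for some fixed one. ∎

Now take $g(t)=t$ and $\bar G(v)=v^2/2$. Here $\Delta=d(d-1)/2$ and $\mathrm{OPT}_T=G(T)\ge T^2/2$, so
$$\frac{\sqrt k}{\mathrm{CR}(k,T)}\le B_d(\sigma)+\frac1{\sqrt k},\qquad B_d(\sigma):=\frac{2d}\sigma+\frac{\sigma}{d+1}\int_0^1\Big(x^2-\frac{d(d-1)}{\sigma^2}\Big)_+dx. \tag{1}$$

**Claim 3.3.** For every $\sigma>0$ there is an integer $d\ge0$ with $B_d(\sigma)<\rho_*$.

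*Proof.* Put $n=d+1$. When $d(d-1)\le\sigma^2$, integration gives
$$B_d(\sigma)=\frac{n+1-2/n}{\sigma}+\frac{\sigma}{3n}+\frac{2\,(d(d-1))^{3/2}}{3n\sigma^2}.$$
This is convex in $\sigma$. Checking endpoints gives $B_0\le1$ on $(0,3]$, $B_1<1.24$ on $[3,5]$, and $B_2<1.32$ on $[5,8]$.

For $\sigma\ge8$, take $n=\lceil a\sigma\rceil$ and $s=n/\sigma$. Then $0\le s-a<1/\sigma$ and $s<0.581$. Since $(d(d-1))^{3/2}\le(n-\frac32)^3\le n^3-\frac92n^2+\frac{27}4n$, we get
$$B_d(\sigma)\le B(s)+\frac{1-3s}{\sigma}+\frac{9/2-2/s}{\sigma^2},\qquad B(s):=s+\frac1{3s}+\frac{2s^2}3 .$$
The equation defining $a$ gives $B'(a)=0$ and $B(a)=\rho_*$. Also $B''\le8.4$ on $[a,\infty)$, so $B(s)\le\rho_*+4.2(s-a)/\sigma$. Therefore
$$\sigma\,(B_d(\sigma)-\rho_*)\le1-3a+1.2(s-a)+\frac{9/2-2/s}{\sigma}\le-0.366+0.15+0.133<0.\qquad∎$$

*Proof of Theorem 1.1(a) and the "only if" part of (c).* By (1) and Claim 3.3,
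$$\mathrm{CR}(k,T)\ge\frac{\sqrt k}{\rho_*+k^{-1/2}}\ge c_*\sqrt k-c_*^2 .$$
Now suppose that $\sigma\to\sigma_0<\infty$ along a subsequence. If $\sigma_0>0$, choose $d$ with $B_d(\sigma_0)<\rho_*$. If $\sigma_0=0$, use $B_0(\sigma)=\sigma/3$. In both cases, (1) gives $\liminf\mathrm{CR}(k,T)/\sqrt k>c_*$ along the subsequence. ∎

## 4 Upper Bound

Define the *slope* of an instance as $\mu=2\,\mathrm{OPT}_T/(T(T+1))$. In this section the algorithm is given a crude overestimate $\Theta$ of $\mu$. Section 5 removes this assumption.

**Parameters.** To treat known and unknown horizons together, we give the algorithm an accuracy $0<\epsilon\le1/32$, a rough horizon $N$, and an integer switch time $u\ge N/2$. We analyze it at any horizon $T$ satisfying
$$\epsilon N\le T\le N,\qquad\min\{\sqrt k,\sigma\}\ge\epsilon^{-16}. \tag{2}$$
Set $\ell=\lceil\epsilon^2N\rceil$, so that $\epsilon^2T\le\ell\le2\epsilon T$. Also set
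$$\alpha=(1-u/T)_+\in[0,\tfrac12],\qquad\rho(\alpha)=2\sqrt{(1+\alpha)(1-\alpha^3)/3}.$$
The function $\rho$ is maximized at $a$. Since $1-a^3=3a^2(1+a)$, its maximum is $\rho(a)=\rho_*$.

> **Algorithm 1: Round robin with random thresholds**
>
> 1. Set $H=\epsilon^{-3}\,\Theta N/\sqrt k$.
> 2. While the time is less than $u$, run a *probe*:
>    - Independently draw a uniform arm $I\in[k]$ and a uniform threshold $\theta\in[0,\Theta]$.
>    - Restart $I$, and pull it until the first $t$ with $\delta_I(t)<\theta$ or $t=\ell$.
>    - If $f_I(t)\ge H$, *commit*: pull $I$ for all remaining steps.
> 3. Restart a uniformly random arm and pull it for all remaining steps.

Multiplying the rewards and $\Theta$ by a common factor does not change the algorithm's behavior, so we normalize $\mu=1$. We assume that
$$1\le\Theta\le16\,\epsilon^{-10}. \tag{3}$$
Together with (2), this gives
$$\Theta\le\epsilon\sigma,\qquad\epsilon^{-3}\sigma\le H\le\epsilon^2N/2\le\min\{\ell/2,\ \epsilon T/2\}. \tag{4}$$

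**Main idea.** On the hard instance, an algorithm that knows the slope tests one arm every $d$ steps and earns about $d/2$ per step while doing so. It earns $d$ per step once it settles. We show that uniform thresholds achieve these three rates on *every* instance, with $d$ replaced by a single number $W$. Define
$$w_i(t)=\min\{\delta_i(t),\Theta\},\qquad W_i=\sum_{t\le\ell}w_i(t)\le f_i(\ell),\qquad W=\frac1k\sum_iW_i,\qquad S=W+\Theta .$$

**Lemma 4.1.** A single probe has the following properties.

1. Its expected length is at most $S/\Theta$.
2. Its expected reward, excluding any pulls after a commitment, is at least $W^2/(2\Theta)$.
3. It commits to $\star$ with probability at least $(1-\epsilon)/(k\Theta)$.

*Proof.* Let $X=|\{t\le\ell:\delta_I(t)\ge\theta\}|$. Increments are nonincreasing, so the probe has length $X$ or $X+1$, and $\Pr[X\ge t\mid I=i]=w_i(t)/\Theta$ for $t\le\ell$. Hence $\mathbb E X=W/\Theta$, which proves the first claim.

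Given $I=i$, the expected reward is at least
$$\sum_{t\le\ell}\frac{w_i(t)}\Theta f_i(t)\ \ge\ \frac1\Theta\sum_{t\le\ell}w_i(t)\sum_{j\le t}w_i(j)\ \ge\ \frac{W_i^2}{2\Theta}.$$
Averaging over $i$ and applying Jensen's inequality proves the second claim.

With probability $(1-\epsilon)/(k\Theta)$, we have $I=\star$ and $\theta\le1-\epsilon$. The probe then stops either at $t=\ell$ or at some $t$ with $\delta_\star(t)<1-\epsilon$. By Lemma 2.1, its last reward is at least $\ell/2$ in the first case and at least $\epsilon T/2$ in the second. By (4), it commits. ∎

The next lemma counts probes. We state it in general because Section 6 uses it again.

**Lemma 4.2.** Suppose that i.i.d. probes of mean length $\bar L$ are run back to back from time $t_0$, at least until one commits or the time reaches $U$. Let $p$ be the probability that some probe starting before $U$ commits, and let $\pi_t$ be the probability that a probe starts at time $t$. Then for every nonnegative, nonincreasing sequence $(c_t)$,
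$$\sum_{t=t_0}^{U-1}\pi_tc_t\ \ge\ \frac{1-p}{\bar L}\sum_{t=t_0}^{U-1}c_t .$$

*Proof.* For $t_0\le t\le U$, let $\nu(t)$ count the probes that start before $t$. The event $\{\nu(t)\ge j\}$ depends only on the first $j-1$ probes. By Wald's identity, the expected total length of these $\nu(t)$ probes is $\bar L\,\mathbb E\nu(t)$. With probability at least $1-p$ none of them commits, and then their total length is at least $t-t_0$. Thus
$$\sum_{t_0\le s<t}\pi_s=\mathbb E\nu(t)\ge(1-p)(t-t_0)/\bar L .$$
Every admissible sequence $(c_t)$ is a nonnegative combination of indicators of initial segments, so the lemma follows. ∎

**Proposition 4.3.** Assume (2), (3) and $\mu=1$. If Algorithm 1 starts at a time $t_0\le2\ell$, its expected reward by time $T$ is at least $(\rho(\alpha)-O(\epsilon))\,T\sigma/2$.

*Proof.* Let $U=\min\{u,T-2\ell\}$, and define $p$ as in Lemma 4.2. A commitment by a probe that starts before $U$ leaves at least $\ell$ steps, each paying at least $H$. If $p>\epsilon$, the expected reward is therefore at least $\epsilon H\ell\ge T\sigma$, which suffices. So assume $p\le\epsilon$. We bound the reward from three disjoint sets of pulls.

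*Pulls after committing to $\star$.* If a probe starting at time $t<U$ commits to $\star$, the subsequent pulls earn at least $F_\star(T-t-\ell)\ge(T-t-\ell)^2/2$. By Lemmas 4.1 and 4.2, these pulls contribute at least
$$\frac{1-\epsilon}{k\Theta}\cdot\frac{(1-\epsilon)\Theta}{S}\sum_{t=t_0}^{U-1}\frac{(T-t-\ell)^2}{2}\ \ge\ (1-O(\epsilon))\,\frac{(1-\alpha^3)T^3}{6kS}.$$
Here we used $t_0=O(\epsilon T)$ and $U=(1-\alpha-O(\epsilon))T$.

*Pulls within probes.* By the same lemmas, the probes starting before $U$ contribute at least $(1-\epsilon)(U-t_0)\,W^2/(2S)$.

*Pulls in line 3.* If $\alpha T>2\ell$, then $U=u$, and line 3 is reached by time $u+\ell$ with probability at least $1-\epsilon$. After its first $\ell$ pulls, the random arm pays at least $W$ per step in expectation. So in all cases these pulls contribute at least $(1-\epsilon)(\alpha T-2\ell)_+W$.

Both $W^2/S$ and $W$ are at least $(S-2\Theta)_+$. Adding the three bounds, the expected reward is at least
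$$(1-O(\epsilon))\left[\frac{(1-\alpha^3)T^3}{6kS}+\frac{(1+\alpha)TS}{2}\right]-2\Theta T .$$
By the AM–GM inequality, the bracket is at least $\rho(\alpha)T\sigma/2$, whatever the value of $S$. Finally, $\Theta T\le\epsilon T\sigma$ by (4). ∎

## 5 Removing Assumptions

### 5.1 Learning the Scale

Condition (3) allows a large multiplicative error, so a short preliminary search is enough. We show that this search either finds a suitable $\Theta$ or already earns more than we need.

> **Algorithm 2: Find $\Theta$**
>
> 1. Set $n=\lceil\epsilon^{-5}\sqrt k\rceil$ and $d=\lfloor\ell/n\rfloor$.
> 2. Draw $n$ independent uniform arms. Restart each and pull it $d$ times.
> 3. Let $v$ be the largest value $f_i(d)$ seen. Restart an arm attaining it, and pull that arm $\ell$ times.
> 4. Return $\Theta=2v/d$.

This takes $nd+\ell\le2\ell$ steps. Under (2), we have $1\le\epsilon^7\sigma/4\le d\le\ell/2$. The output scales with the rewards, so we may again assume $\mu=1$.

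**Lemma 5.1.** Assume (2) and $\mu=1$. Either Algorithm 2 earns at least $T\sigma$ in expectation, or its output satisfies (3) with probability at least $1-3\epsilon$.

*Proof.* Suppose it earns less than $T\sigma$ in expectation. Call arm $i$ *weak* if $f_i(d)<d/2$. By Lemma 2.1, $\star$ is not weak. Let $\omega$ be the fraction of arms that are weak, so that $\Pr[\Theta<1]=\omega^n$.

With probability $(n/k)\omega^{n-1}$, one draw is $\star$ and all the others are weak. Line 3 then pulls $\star$ and earns at least $\ell^2/2$. Hence
$$\omega^n\le\frac{2k\,T\sigma}{n\ell^2}\le2\epsilon .$$

Line 3 always earns at least $(\ell-d)v\ge\ell v/2$. Thus $\mathbb E v\le2T\sigma/\ell\le2\epsilon^{-2}\sigma$. By Markov's inequality, $v\le2\epsilon^{-3}\sigma$ with probability at least $1-\epsilon$, and in that case $\Theta\le16\epsilon^{-10}$. ∎

**Proposition 5.2.** Under (2), running Algorithm 2 and then Algorithm 1 gives
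$$\mathbb E[\mathrm{ALG}_T]\ge(\rho(\alpha)-O(\epsilon))\,\mathrm{OPT}_T/\sqrt k .$$

*Proof.* With $\mu=1$, we have $\mathrm{OPT}_T/\sqrt k=(T+1)\sigma/2$. Since $\rho(\alpha)<4/3$, the first alternative of Lemma 5.1 suffices on its own. In the second alternative, condition on the run of Algorithm 2 and apply Proposition 4.3. ∎

*Proof of Theorem 1.1(b) and the "if" part of (c).* Take $N=T$, $u=\lceil(1-a)T\rceil$ and $\epsilon=z^{-1/16}$. Then (2) holds and $\rho(\alpha)=\rho_*-O(1/T)$, so Proposition 5.2 gives (b). Parts (a) and (b) together give the "if" part of (c). ∎

### 5.2 Unknown Horizon

Only the switch time depends on the precise value of $T$. If we never switch, we obtain $\rho(0)=2/\sqrt3$ and need $T$ only up to a large factor.

*Proof of the upper bound in Theorem 1.2.* Fix a small $\epsilon$, let $\Lambda=\epsilon^{-1/2}$, and draw $\xi$ uniformly from $[0,1)$. Put $s_j=\lfloor\Lambda^{j+\xi}\rfloor$ for $j\ge0$. Between times $s_j$ and $s_{j+1}$, run Algorithms 2 and 1 afresh, on their own clock, with $N=u=s_{j+1}$. Play arbitrarily before $s_0$ and in any epoch where Algorithm 2 would have $d=0$.

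Suppose $\sqrt k\ge\epsilon^{-16}$ and $T\ge\epsilon^{-17}\sqrt k$. Let $j$ be the largest index with $\Lambda^{j+\xi}\le T$. Then $\Lambda^{j+\xi}=T\Lambda^{-\zeta}$, where $\zeta$ is uniform on $[0,1)$. At time $T$, epoch $j$ has run for $T'=T-s_j$ steps, and $T'\le N\le\Lambda T$.

If $T'\ge T/\Lambda$, then (2) holds for the horizon $T'$, with $\alpha=0$. If not, then $(T'/T)^2<\epsilon$. In either case, Proposition 5.2 and Lemma 2.1 give
$$\mathbb E[\mathrm{ALG}_T\mid\xi]\ge\Big(\frac2{\sqrt3}-O(\epsilon)\Big)\Big(\big(T'/T\big)^2-\epsilon\Big)\frac{\mathrm{OPT}_T}{\sqrt k}.$$
Since $\mathbb E(T'/T)^2\ge1-2\,\mathbb E\Lambda^{-\zeta}\ge1-2/\ln\Lambda$, letting $\epsilon\to0$ proves the bound. ∎

For the lower bound, we choose a random horizon under which further search has essentially no value after a certain time.

*Proof of the lower bound in Theorem 1.2.* Use the instances of Section 3 with $g(t)=t$ and any $d\ge1$. Let $M=d\sqrt k$ and $\eta=3/\sqrt k$. Draw the horizon independently as $T=\lfloor xM\rfloor$, where $x-1$ is exponential with rate $\sqrt2$. Then $\mathbb E x=1+1/\sqrt2$ and $\mathbb E x^2=2+\sqrt2$.

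Fix the seed of an algorithm that is not given $T$. The numbers $t_j$ in Lemma 3.1 do not depend on $T$. On the event $t_j\le T$, which is the event $x\ge t_j/M$, we have
$$\frac{G(T-t_j+d+1)}k-\Delta\le\frac{d^2}2\Big((x-t_j/M+\eta)^2-1+1/d\Big).$$
Averaging Lemma 3.1 over $x$ therefore gives
$$\mathbb E[\mathrm{ALG}_T]\le dM\,\mathbb E x+\frac{d^2}2\sum_j\phi(t_j/M),\qquad\phi(y):=\mathbb E\big[\mathbf 1_{x\ge y}\big((x-y+\eta)^2-1+1/d\big)\big].$$
The exponential variable has mean $1/\sqrt2$ and second moment $1$, and it is memoryless. Hence
$$\phi(y)=\begin{cases}(1-y+\eta)^2+\sqrt2\,(1-y+\eta)+1/d,&y\le1,\\[2pt] e^{-\sqrt2(y-1)}\,(\eta^2+\sqrt2\,\eta+1/d),&y\ge1.\end{cases}$$
This function is positive and decreasing, and $t_j/M\ge j/\sqrt k$. So
$$\sum_j\phi(t_j/M)\le\sqrt k\int_0^\infty\phi=\sqrt k\,\Big(\frac13+\frac1{\sqrt2}+O(\eta+1/d)\Big).$$
Also $\mathbb E[\mathrm{OPT}_T]\ge\frac12d^2k\,(2+\sqrt2-O(1/M))$. Averaging over the seed, we obtain
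$$\frac{\sqrt k\;\mathbb E[\mathrm{ALG}_T]}{\mathbb E[\mathrm{OPT}_T]}\le\frac{7/3+3/\sqrt2}{2+\sqrt2}+O(\eta+1/d)=\frac{5+2\sqrt2}{6}+O(\eta+1/d).$$
The same bound must then hold for some fixed instance and some fixed horizon $T\ge\lfloor d\sqrt k\rfloor$. Since $d$ and $k$ can be arbitrarily large, the theorem follows. ∎

## 6 Using Strength of Concavity

Following [BGRS26], an arm satisfies $\mathrm{LE}(\beta)$ if $f_i(t)\ge f_i(T)(t/T)^\beta$ for all $t\le T$. Let $\mathrm{CR}_\beta(k,T)$ be the optimal ratio on instances whose arms all satisfy $\mathrm{LE}(\beta)$, for algorithms given $k$, $T$, $\beta$ and $m=f_\star(T)$. Its order on long horizons is $k^{\gamma}$, where $\gamma=\beta/(1+\beta)$ [BGRS26, Li26].

**Theorem 6.1.** Fix $\beta\in(0,1)$, and let
$$b=\frac1{1+\sqrt{2+2\beta}},\qquad\rho_\beta=(1+\beta b)\,(b/\gamma)^\gamma .$$
If $k\to\infty$ and $T/k^{1/(1+\beta)}\to\infty$, then $\mathrm{CR}_\beta(k,T)=(1+o(1))\,k^\gamma/\rho_\beta$.

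The hard instance differs from the one in [BGRS26]. Here the good arm can follow the envelope at first and then climb to $m$ within $o(T)$ pulls. This is impossible at $\beta=1$, which is why that case has a different formula.

*Proof.* Normalize $m=1$. In this proof, set $\sigma=T/k^{1/(1+\beta)}$ and $s_0=(b/\gamma)^{1/(1+\beta)}$, and allow implied constants to depend on $\beta$. The definition of $b$ gives
$$(1-b)^2=2(1+\beta)b^2,\qquad\text{equivalently}\qquad(1-b^2)/2=b(1+\beta b). \tag{5}$$

**Lower bound.** Let $d=\lceil s_0\sigma\rceil$, so that $d\to\infty$ and $d=o(T)$. Set $g(t)=(t/T)^\beta$ for $t\le d$. After that, continue $g$ linearly with its $d$-th increment, capping it at $1$.

This function is concave and lies above $(t/T)^\beta$ on $[0,T]$. Both it and its truncation at $d$ satisfy $\mathrm{LE}(\beta)$. It reaches $1$ within $O(T(d/T)^{1-\beta})=o(T)$ pulls, so $\mathrm{OPT}_T\sim T$.

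We have $g(d)\sim s_0^\beta k^{-\gamma}$ and $\Delta\sim\gamma\,d\,g(d)$, so $k\Delta/T\to\gamma s_0^{1+\beta}=b$. Corollary 3.2 with $\bar G(v)=v$ gives
$$\mathbb E[\mathrm{ALG}_T]\le(1+o(1))\,Tk^{-\gamma}\Big(s_0^\beta+\frac{(1-b)^2}{2s_0}\Big).$$
By (5), the last factor equals $\rho_\beta$.

**Upper bound.** Fix a small $\epsilon>0$, and let $\ell=\lceil\epsilon^2T\rceil$ and $u=\lceil(1-b)T\rceil$. Until time $u$, start probes of the following kind. Restart a uniform arm $I$, and pull it until the test $f_I(t)\ge(t/T)^\beta$ fails or $t=\ell$. Let $X$ be the number of tests passed, and commit if $X=\ell$. If no probe commits, spend the remaining time on the probed arm with the largest $X$.

A probe of $\star$ always commits. Any commitment earns at least $\epsilon^2T/4$. So if the probability $p$ of a commitment exceeds $\epsilon$, we are done for large $k$. Assume $p\le\epsilon$, and put $W=\mathbb EX$. The mean probe length is at most $W+1$.

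*Pulls after committing to $\star$.* Interpolate $F_\star$ linearly, and let $\psi(x)=F_\star(xT)/T$ and $\Phi=\psi(1)\in[\frac12,1]$. The function $\psi$ is nonnegative, convex and 1-Lipschitz on $[0,1]$, with $\psi(0)=0$. Therefore $\psi(x)\ge(\Phi-1+x)_+$ and $\psi(bx)\le b\psi(x)$, which give
$$\int_b^1\psi\ \ge\ (1-b^2)\int_0^1\psi\ \ge\ \frac{1-b^2}2\,\Phi^2 .$$
By Lemma 4.2, these pulls contribute at least
$$\frac{1-\epsilon}{k(W+1)}\sum_{t=0}^{u-1}F_\star(T-t-\ell)\ \ge\ (1-O(\epsilon))\,\frac{T^2}{k(W+1)}\cdot\frac{1-b^2}2\,\Phi^2 .$$
If $W\le1/\epsilon$, this is $\Omega(\epsilon\sigma Tk^{-\gamma})$, which suffices because $\sigma\to\infty$. So assume $W>1/\epsilon$.

*Pulls within probes.* A probe earns at least $X^{1+\beta}/((1+\beta)T^\beta)$. By Jensen's inequality and Lemma 4.2, the probes contribute at least $(1-O(\epsilon))\frac{1-b}{1+\beta}\,T\,(W/T)^\beta$.

*Pulls in the final phase.* Since $X\le\ell$, we have $\Pr[X\ge(1-\epsilon)W]\ge\epsilon W/\ell$. The final phase can begin with every $X$ below $(1-\epsilon)W$ only if the first $\lceil u/(W+1)\rceil$ probes all have this property. That event has probability at most
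$$\exp\Big(-\frac{\epsilon Wu}{\ell(W+1)}\Big)\le e^{-1/(8\epsilon)}=O(\epsilon).$$
Hence the final phase contributes at least $(1-O(\epsilon))\,bT\,(W/T)^\beta$.

Writing $s=W/\sigma$ and adding the three terms, we get
$$\mathbb E[\mathrm{ALG}_T]\ge(1-O(\epsilon))\,Tk^{-\gamma}\left[\frac{(1-b^2)\Phi^2}{2s}+\frac{1+\beta b}{1+\beta}\,s^\beta\right].$$
By (5), the bracket is minimized at $s=\Phi^{2/(1+\beta)}s_0$, where it equals $\Phi^{2\gamma}\rho_\beta$. Since $2\gamma\le1$ and $\Phi\le1$, this is at least $\Phi\rho_\beta$. As $\mathrm{OPT}_T=\Phi T$, letting $\epsilon\to0$ completes the proof. ∎

## 7 Conclusion

We determined the asymptotically optimal competitive ratio for improving multi-armed bandits, along with the exact range of horizons on which it holds. The optimal strategy tests random arms against random thresholds for about 54% of the time and then settles. Not knowing the scale costs nothing in the leading constant, whereas not knowing the horizon strictly increases it.

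Several questions remain open. We have not determined $c_{\rm any}$, the constant for $T=O(\sqrt k)$, or the constant for $\beta<1$ when the scale is unknown. Our upper bounds assume noiseless rewards and are asymptotic, with error exponents that we did not optimize. For moderate $k$, the explicit bounds of [Li26] are still the ones that apply.
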